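# Square-root incidence bounds for two-parameter families of curves over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhi proved an incidence estimate with error $O_D(q^{5/8}\sqrt{|\mathcal P||\Omega|})$ for the curves $t=J(x)+aF(x)+bG(x)+\lambda ab$ over $\mathbb F_q$, where $D=\max(\deg F,\deg G)$ and the characteristic is large. We obtain the error $2.29\sqrt{Dq\,|\mathcal P||\Omega|}$ in every characteristic. The dependence on both $q$ and $D$ is optimal, and the constant is within a factor $1.62$ of the best possible. The main tool is a square-root bound for the norm of a matrix $(\psi(\Phi(x,y)))$ with a general polynomial phase. We also show that, for any two-parameter algebraic family of curves, a power saving valid over all finite extensions improves automatically to the exponent $1/2$. We characterize geometrically the families for which this happens.

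## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$. Consider a family of curves $C_\omega\subseteq k^2$ indexed by $\omega\in k^2$. For $\mathcal P,\Omega\subseteq k^2$, put

$$I(\mathcal P,\Omega)=\#\{(z,\omega)\in\mathcal P\times\Omega: z\in C_\omega\},\qquad 
\operatorname{disc}(\mathcal P,\Omega)=\Big|I(\mathcal P,\Omega)-\frac{|\mathcal P||\Omega|}{q}\Big|.$$

The *centered incidence matrix* is $B(z,\omega)=\mathbf 1_{z\in C_\omega}-q^{-1}$. Writing $\|\cdot\|$ for the $\ell^2$ operator norm, we have

$$\operatorname{disc}(\mathcal P,\Omega)\le\|B\|\sqrt{|\mathcal P||\Omega|}.$$

### Previous results

For lines, Vinh [V] proved the bound $q^{1/2}\sqrt{|\mathcal P||\Omega|}$. Zhi [Z] studied the family

$$C_{a,b}:\quad t=J(x)+aF(x)+bG(x)+\lambda ab,\qquad \lambda\ne0. \tag{1}$$

The main theorem of [Z] gives $\|B\|\ll q^{5/8}$ when $p>\deg F+\deg G$, with a constant depending on the degrees. The exponent $1/2$ is obtained there when $p>3$ and the plane curve parametrized by $(F,G)$ has degree at most two. Improving $5/8$ in higher degree is left open. To my knowledge these are the best previous bounds on $\|B\|$ for (1).

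For the family $t+b+\Phi(x,a)=0$, with $\Phi$ symmetric, non-diagonal and of degree less than $p$, Arala and Chow [AC2] proved an incidence bound with exponent $5/6$.

Lewko [L] and Le [Le] recently proved the upper bound $I\ll(|\mathcal P||\Omega|)^{2/3}+|\mathcal P|+|\Omega|+|\mathcal P||\Omega|/p$, for lines and for $K_{s,s}$-free algebraic incidence graphs respectively. This is stronger than spectral bounds for small sets, but it gives no asymptotic formula for $I$.

### New results

Put $\varphi=(1+\sqrt5)/2$.

**Theorem 1.** *Let $q$ be any prime power. Let $F,G\in k[x]$ be nonconstant of degree at most $D$, let $J:k\to k$ be any function, and let $\lambda\in k^\times$. Then the family (1) satisfies $\|B\|\le\varphi\sqrt{2Dq}$. Hence, for all $\mathcal P,\Omega\subseteq k^2$,*

$$\Big|I(\mathcal P,\Omega)-\frac{|\mathcal P||\Omega|}{q}\Big|\le\varphi\sqrt{2Dq\,|\mathcal P||\Omega|}. \tag{2}$$

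*The exponent of $q$ is optimal for every $F,G$. For every fixed $D$, inequality (2) becomes false if $\varphi$ is replaced by a constant less than $1$.*

Theorem 1 follows from a bilinear form of Weil's bound. Put $\psi(u)=\exp(2\pi i\operatorname{Tr}_{k/\mathbb F_p}(u)/p)$. Let each of $X,Y$ be $\mathbb A^1$ or $\mathbb G_m$. Let $\Phi(x,y)$ be a Laurent polynomial over $k$ that is regular on $X\times Y$. Call $\Phi$ *split* if

$$\Phi=u(x)+v(y)+h^p-h$$

for some regular functions $u,v,h$ over $\bar k$. The *width* of $\Phi$ in $x$ is the length of the smallest interval containing $0$ and all exponents of $x$ in $\Phi$. For a polynomial this is the degree in $x$.

**Theorem 2.** *If $\Phi$ is not split and has widths $m$ and $n$ in $x$ and $y$, then*

$$\big\|\big(\psi(\Phi(x,y))\big)_{x\in X(k),\,y\in Y(k)}\big\|\le\varphi\sqrt{mnq}.$$

The usual argument, by Cauchy–Schwarz and Weil's bound, gives $O_{m,n}(q^{3/4})$. See Dong [Do] for earlier work on such operators.

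Theorem 2 also replaces the Arala–Chow exponent $5/6$ by $1/2$, with no symmetry assumption.

**Corollary 3.** *Let $\Phi\in k[x,a]$ have total degree less than $p$, and degrees $m,n$ in $x,a$. Suppose $\Phi$ is not of the form $u(x)+v(a)$. Then the family $t+b+\Phi(x,a)=0$ satisfies $\|B\|\le\varphi\sqrt{mnq}$.*

The last two results concern arbitrary algebraic incidence relations. The first says that the exponent in an operator norm bound can be rounded down to a multiple of $1/2$, with a uniform constant.

**Theorem 4.** *Let $Z\subseteq\mathbb A^m\times\mathbb A^n$ be defined over $k$ by polynomial equations of degree at most $D$, where $D\ge1$. Let $c,w$ be integers. For $\nu\ge1$, put*

$$B_\nu(x,y)=\mathbf 1_Z(x,y)-q^{-\nu c},\qquad x\in\mathbb F_{q^\nu}^m,\quad y\in\mathbb F_{q^\nu}^n.$$

*If $\|B_\nu\|=o(q^{\nu(w+1)/2})$ as $\nu\to\infty$, then for every $\nu\ge1$,*

$$\|B_\nu\|\le2(24D+12)^{(m+n)/2}\,q^{\nu w/2}.$$

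**Theorem 5.** *Let $R(z,\omega)$ be an absolutely irreducible polynomial of degree $D$ on $\mathbb A^2\times\mathbb A^2$ over $k$, and let $C_\omega=\{z:R(z,\omega)=0\}$. Define the hexagon variety*

$$H_R=\{(z_i,\omega_i)_{i\in\mathbb Z/3}:\ R(z_i,\omega_i)=R(z_{i+1},\omega_i)=0\text{ for all }i\}\subseteq\mathbb A^{12}.$$

*The following are equivalent. In (b) and (c), $\mathbb F_Q$ ranges over all finite extensions of $k$, including $k$, and $\mathcal P,\Omega$ range over all subsets of $\mathbb F_Q^2$.*

*(a) $H_R$ is geometrically irreducible of dimension $6$.*

*(b) There are $C,\varepsilon>0$ such that $\operatorname{disc}(\mathcal P,\Omega)\le CQ^{1-\varepsilon}\sqrt{|\mathcal P||\Omega|}$ always holds.*

*(c) The bound $\operatorname{disc}(\mathcal P,\Omega)\le2(24D+12)^2\sqrt{Q\,|\mathcal P||\Omega|}$ always holds.*

**Method.** The exponent $5/8$ in [Z] comes from a fourth moment. We estimate all moments and let their order tend to infinity with $q$ fixed. For Theorem 2, the matrix lifts to an exact functor on perverse sheaves, in the spirit of Katz's cohomological transforms [K1]. Exactness confines the cohomology of each moment to two degrees and bounds its dimension by Euler characteristics. These are bounded by volumes of Newton polytopes, which in turn are bounded using Fibonacci numbers. Theorems 4 and 5 are proved independently of Theorem 2.

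## 2. Results that we quote

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Cohomology is taken over $\bar k$. For a regular function $f$, let $\mathcal L(f)$ be the Artin–Schreier sheaf with trace function $\psi(f)$. On an affine variety over $\bar k$, we have $\mathcal L(f)\cong\mathcal L(g)$ if and only if $f-g=h^p-h$ with $h$ regular. We use the Grothendieck trace formula and base change freely.

**(P1) Perverse sheaves on a smooth curve over $\bar k$** [BBD, §4]. A complex $K$ lies in ${}^pD^{\le0}$ if and only if $\mathcal H^iK=0$ for $i>0$ and $\mathcal H^0K$ has finite support. If $K$ is perverse, then:

- only $\mathcal H^{-1}K$ and $\mathcal H^0K$ can be nonzero;
- $K\to\mathcal H^0K$ is a surjection of perverse sheaves;
- $\mathcal H^{-1}K$ has no nonzero sections with finite support, so its stalks have dimension at most its generic rank, which we denote by $\operatorname{rk}K$.

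The rank is additive in exact sequences. Perverse sheaves have finite length. The simple ones are the skyscrapers $\delta_z$ and the objects $j_*\mathcal E[1]$, where $\mathcal E$ is lisse and irreducible on a dense open subset with inclusion $j$.

**(P2) Exactness** [BBD, §§4.1–4.2]. If $\pi$ is smooth of relative dimension one, then $\pi^*[1]$ preserves perversity. If $\pi$ is affine, then $R\pi_!$ preserves ${}^pD^{\ge0}$ (Artin's theorem). If $j$ is the inclusion of the complement of a point $\theta$ in a smooth curve, then $j_!j^*$ is exact on perverse sheaves. The cokernel of $j_!j^*K\to K$ is the skyscraper $(\mathcal H^0K)_\theta$.

**(W) Weights** [De], [BBD, §§5.1, 5.3]. Pullback, tensor product and $R\pi_!$ preserve mixed complexes over $k$. Upper bounds for weights add under tensor products, and Verdier duality $\mathbf D$ negates the weight of a pure complex. If $K$ has weights at most $0$, the Frobenius eigenvalues on $H^i_c(K)$ have modulus at most $q^{i/2}$. The simple constituents of the perverse cohomology sheaves of a mixed complex are pure of integer weight.

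For perverse $M,N$ over $k$, the group $\operatorname{Hom}(M,N)$ is the Frobenius-fixed part of $\operatorname{Hom}(M_{\bar k},N_{\bar k})$. Write $t_{N,\nu}$ for the trace function of $N$ over $\mathbb F_{q^\nu}$. If $N$ is perverse and pure of weight $b$, then $\overline{t_{N,\nu}}=q^{\nu b}\,t_{\mathbf DN,\nu}$ (Gabber; see [K2, §§1.7–1.8]).

**(AS) Euler characteristics** (Adolphson–Sperber [AS]). Let $f$ be any Laurent polynomial in $s$ variables over $\bar k$. Let $\Delta(f)$ be the convex hull of $0$ and the exponent vectors of $f$. Then

$$|\chi_c(\mathbb G_m^s,\mathcal L(f))|\le s!\operatorname{Vol}\Delta(f).$$

In [AS] this is stated as a bound for the degree of the $L$-function. No nondegeneracy is assumed. If $\dim\Delta(f)<s$, both sides vanish.

**(WZ) Betti numbers** (Wan–Zhang [WZ, §1.1]). If $V\subseteq\mathbb A^s$ is defined by any number of equations of degree at most $D$, then

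$$\sum_i\dim H^i_c(V,\overline{\mathbb Q}_\ell)\le3(24D+12)^s.$$

This last bound is used only for Theorems 4 and 5.

## 3. Proof of Theorem 2

### 3.1 Non-split phases

Write $\Phi=\sum c_{i,j}x^iy^j$.

**Lemma 6.** *(a) Suppose there is a pair $(i,j)\notin p\mathbb Z^2$ with $ij\neq0$, such that $c_{i,j}\ne0$ and $c_{p^ri,p^rj}=0$ for all $r\ge1$. Then $\Phi$ is not split.*

*(b) If $\Phi$ is not split, then each isomorphism class of sheaves on $X_{\bar k}$ occurs as $\mathcal L(\Phi(\cdot,y))$ for only finitely many $y\in Y(\bar k)$. The same holds with $x$ and $y$ interchanged.*

*Proof.* (a) The additive map $\Phi\mapsto\sum_{r\ge0}c_{p^ri,p^rj}^{1/p^r}$ vanishes on all split functions and does not vanish on the given $\Phi$.

(b) Replacing a term $cx^{pi}y^{pj}$ by $c^{1/p}x^iy^j$ changes neither the hypothesis nor the sheaves. So we may assume that no nonconstant monomial of $\Phi$ has exponent in $p\mathbb Z^2$. As $\Phi$ is not split, it contains a monomial $x^iy^j$ with $ij\ne0$. Let $i_0$ be the prime-to-$p$ part of $i$.

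The additive map
$$\Lambda\Big(\sum_l f_lx^l\Big)=\sum_{r\ge0}f_{p^ri_0}^{1/p^r}$$
vanishes on every $h^p-h$. Thus $\Lambda(f)$ depends only on the isomorphism class of $\mathcal L(f)$. We have

$$\Lambda(\Phi(\cdot,y))=\sum_{r\ge 0}\sum_{l}c_{p^ri_0,l}^{1/p^r}\;y^{l/p^r}.$$

In each nonzero term, either $r=0$ or $p\nmid l$. The exponents $l/p^r$ are therefore distinct, and at least one is nonzero. Raising the expression to a large power of $p$ gives a nonconstant Laurent polynomial in $y$. This takes each value only finitely often. ∎

### 3.2 An exact functor

For even $i$, put $X_i=X$ and $m_i=m$. For odd $i$, put $X_i=Y$ and $m_i=n$. Since $\Phi$ is not split, $m,n\ge1$. For $i\ge1$, define a non-split function on $X_{i-1}\times X_i$ by

$$\Phi_i(z,z')=\begin{cases}\Phi(z,z'),&i\text{ odd},\\-\Phi(z',z),&i\text{ even}.\end{cases}$$

With $\pi_1,\pi_2$ the two projections, define

$$T_iK=R\pi_{2!}\big(\pi_1^*K\otimes\mathcal L(\Phi_i)\big)[1].$$

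**Lemma 7.** *Over $\bar k$, $T_i$ is an exact functor from perverse sheaves on $X_{i-1}$ to perverse sheaves on $X_i$. It takes each $\delta_z$ to an object of rank one.*

*Proof.* If $K$ is perverse, then $T_iK\in{}^pD^{\ge0}$ by (P2), because $\pi_2$ is affine. To prove $T_iK\in{}^pD^{\le0}$, it suffices by induction on the length to treat simple $K$.

If $K=\delta_z$, then $T_iK=\mathcal L(\Phi_i(z,\cdot))[1]$. This is perverse of rank one.

Now let $K=j_*\mathcal E[1]$, with $\mathcal E$ irreducible on the open set $U$. Then

$$(\mathcal H^aT_iK)_{z'}=H_c^{a+2}\big(X_{i-1},\,j_*\mathcal E\otimes\mathcal L(\Phi_i(\cdot,z'))\big).$$

This vanishes for $a>0$. For $a=0$ it is, up to a twist, the space of $\pi_1(U)$-coinvariants of $\mathcal E\otimes\mathcal L(\Phi_i(\cdot,z'))$. It is therefore nonzero only if $\mathcal L(\Phi_i(\cdot,z'))|_U\cong\mathcal E^\vee$. A lisse sheaf on a smooth curve is determined by its restriction to $U$. By Lemma 6(b), only finitely many $z'$ can occur, so $T_iK\in{}^pD^{\le0}$.

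Thus the triangulated functor $T_i$ preserves perverse sheaves, and hence is exact on them. ∎

Fix $z_0\in X(k)$. Define perverse sheaves $K_0=\delta_{z_0}$ and $K_i=T_iK_{i-1}$, and put $r_i=\operatorname{rk}K_i$. For $s\ge1$ and $z\in X_{s+1}(\bar k)$, put

$$f_z(z_1,\dots,z_s)=\Phi_1(z_0,z_1)+\Phi_2(z_1,z_2)+\dots+\Phi_{s+1}(z_s,z).$$

Base change and the projection formula give

$$(K_{s+1})_z=R\Gamma_c\big(X_1\times\dots\times X_s,\mathcal L(f_z)\big)[s+1]. \tag{3}$$

**Lemma 8.** *For every $z$, the groups $H^a_c(X_1\times\dots\times X_s,\mathcal L(f_z))$ vanish unless $a\in\{s,s+1\}$. Moreover, $\dim H_c^s\le r_{s+1}$ and $\dim H_c^{s+1}\le r_{s+2}$.*

*Proof.* The vanishing and the first inequality follow from (3) and (P1).

For the second inequality, write $\mathcal H^0K_{s+1}=\bigoplus_z\delta_z^{\oplus h_z}$, so that $h_z=\dim H_c^{s+1}$. This is a perverse quotient of $K_{s+1}$. Applying $T_{s+2}$ and Lemma 7, we find that $K_{s+2}$ has a quotient of rank $\sum_zh_z$. ∎

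### 3.3 Growth of the ranks

**Lemma 9.** *Let $E_i=[-b_i,a_i]$, for $1\le i\le s$, be intervals containing $0$. Let $\Delta$ be the convex hull of the points of $E_1\times\dots\times E_s$ whose nonzero coordinates are confined to one index or to two consecutive indices. Then*

$$s!\operatorname{Vol}\Delta\le\varphi^s\prod_{i=1}^s(a_i+b_i).$$

*Proof.* For $u\in[0,\infty)^s$, let $M_s(u)$ be the maximum of $\sum_{i\in S}u_i$ over the sets $S\subseteq\{1,\dots,s\}$ with no two consecutive elements. Let $P_s=\{u\in[0,\infty)^s:M_s(u)\le1\}$.

Let $g_i(v)=\inf\{\tau\ge0:v\in\tau E_i\}\in[0,\infty]$, which is a convex function. The set
$$\{v\in\mathbb R^s:M_s(g_1(v_1),\dots,g_s(v_s))\le1\}$$
is convex and contains the points generating $\Delta$. Its part in each orthant is a copy of $P_s$, scaled by $a_i$ or $b_i$ in the $i$-th direction. Hence $\operatorname{Vol}\Delta\le\operatorname{Vol}(P_s)\prod_i(a_i+b_i)$.

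It remains to bound $V_s=s!\operatorname{Vol}(P_s)$. By homogeneity, $V_s=\int e^{-M_s}$, where the integral is over $[0,\infty)^s$. Put $M_0=M_{-1}=0$ and $\eta_s=M_s-M_{s-1}$. Since $M_s=\max(M_{s-1},M_{s-2}+u_s)$, we have $\eta_s=\max(0,u_s-\eta_{s-1})$. Therefore

$$\int_0^\infty e^{-\eta_s}\,du_s=1+\eta_{s-1},\qquad\int_0^\infty\eta_se^{-\eta_s}\,du_s=1.$$

With $V'_s=\int\eta_se^{-M_s}$, this gives $V_s=V_{s-1}+V'_{s-1}$ and $V'_s=V_{s-1}$, starting from $V_0=1$ and $V_0'=0$. So $V_0=V_1=1$ and $V_s=V_{s-1}+V_{s-2}$. It follows that $V_s\le\varphi^s$. ∎

**Lemma 10.** *For $s\ge1$, we have $r_{s+1}\le\varphi^sm_1\cdots m_s$.*

*Proof.* We work over $\bar k$, and first replace each of $X_1,\dots,X_s$ by a torus $U_i$. If $X_i=\mathbb G_m$, put $U_i=X_i$. If $X_i=\mathbb A^1$, choose $\theta_i\in\bar k$ outside the finite support of $\mathcal H^0K_i$, and put $U_i=\mathbb A^1\setminus\{\theta_i\}$. Let $j_i:U_i\to X_i$ be the inclusion. By (P2), the map $j_{i!}j_i^*K_i\to K_i$ is surjective.

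Put $K'_1=K_1$ and $K'_{i+1}=T_{i+1}j_{i!}j_i^*K'_i$. Both $T_{i+1}$ and $j_{i!}j_i^*$ are exact. By induction, $K'_i$ surjects onto $K_i$ for all $i\le s+1$. Computing a general stalk of $K'_{s+1}$ as in (3), we obtain, for general $z$,

$$r_{s+1}\le\operatorname{rk}K'_{s+1}=\big|\chi_c(U_1\times\dots\times U_s,\mathcal L(f_z))\big|.$$

When $X_i=\mathbb A^1$, use $z_i-\theta_i$ as the coordinate on $U_i\cong\mathbb G_m$. This translation keeps the exponents of that variable in $[0,m_i]$. So in all cases the exponents of the $i$-th variable lie in an interval of length $m_i$ containing $0$. Each monomial of $f_z$ involves at most two variables, and these are consecutive. The claim now follows from (AS) and Lemma 9. ∎

### 3.4 Conclusion

Let $N=(\psi(\Phi(x,y)))$, let $j\ge1$, and take $s=2j-1$ and $z=z_0$. Expanding the matrix product gives

$$(NN^*)^j(z_0,z_0)=\sum_{(z_1,\dots,z_s)\in(X_1\times\dots\times X_s)(k)}\psi\big(f_{z_0}(z_1,\dots,z_s)\big).$$

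By Lemma 8, only the cohomology in degrees $2j-1$ and $2j$ contributes to this sum. By (W) and Lemmas 8 and 10,

$$(NN^*)^j(z_0,z_0)\le(r_{2j}+r_{2j+1})\,q^j\le2(\varphi^2mnq)^j.$$

Summing over $z_0$ gives

$$\|N\|^{2j}\le\operatorname{tr}(NN^*)^j\le2q\,(\varphi^2mnq)^j.$$

Take $2j$-th roots and let $j\to\infty$. This proves Theorem 2. ∎

## 4. Proofs of Theorem 1 and Corollary 3

### The upper bound

The following reduction is a variant of the two Fourier transforms used in [Z]. Relabel the columns of $B$ by $(u,v)=(-\lambda b,-\lambda a)$. Relabel the rows by $(x,r)$, where $r=\lambda(t-J(x))+F(x)G(x)$. Both relabellings are bijections, and (1) becomes

$$(u-F(x))(v-G(x))=r.$$

Let $f:k^2\to\mathbb C$. Write $f(u,v)=q^{-1}\sum_{\xi,\eta}\hat f(\xi,\eta)\psi(\xi u+\eta v)$, so that $\|\hat f\|_2=\|f\|_2$. For $c\in k$, put

$$g_c(x)=\sum_{\xi\eta=c}\hat f(\xi,\eta)\,\psi(\xi F(x)+\eta G(x)).$$

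For $h\ne0$ we have $\sum_{u,v}\psi(huv+\xi u+\eta v)=q\,\psi(-\xi\eta/h)$. Hence

$$\begin{aligned}
Bf(x,r)&=\frac1q\sum_{h\ne0}\psi(-hr)\sum_{u,v}\psi\big(h(u-F(x))(v-G(x))\big)f(u,v)\\
&=\frac1q\sum_{h\ne0}\psi(-hr)\sum_c\psi(-c/h)\,g_c(x).
\end{aligned}$$

Two applications of Plancherel's identity give

$$\sum_r|Bf(x,r)|^2=\frac1q\sum_{h\ne0}\Big|\sum_c\psi(-c/h)g_c(x)\Big|^2\le\sum_c|g_c(x)|^2.$$

Let $N_c$ be the matrix $(\psi(\xi F(x)+\eta G(x)))$, with rows indexed by $x\in k$ and columns by the solutions of $\xi\eta=c$. These solution sets partition $k^2$. Summing the last inequality over $x$ therefore gives

$$\|B\|\le\max_{c\in k}\|N_c\|.$$

If $c\ne0$, then $N_c$ is the matrix of the phase $yF(x)+cy^{-1}G(x)$ on $\mathbb A^1\times\mathbb G_m$. Lemma 6(a), applied to the monomial $x^{\deg F}y$, shows that this phase is not split, whatever the characteristic. Its widths are at most $D$ and $2$. Theorem 2 gives $\|N_c\|\le\varphi\sqrt{2Dq}$.

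If $c=0$, then

$$(N_0N_0^*)(x,x')=q\,\mathbf 1_{F(x)=F(x')}+q\,\mathbf 1_{G(x)=G(x')}-1.$$

The fibres of $F$ and $G$ have at most $D$ elements, and the all-ones matrix is positive semidefinite. So $\|N_0\|^2\le2Dq$. This proves the upper bound in Theorem 1.

### Sharpness

If every pair in $\mathcal P\times\Omega$ is incident, then $\operatorname{disc}(\mathcal P,\Omega)=(1-q^{-1})|\mathcal P||\Omega|$.

Suppose $F$ takes a value $u_0$ at exactly $s\ge1$ points of $k$. Put

$$\mathcal P=\{(x,\,J(x)-u_0G(x)/\lambda):F(x)=u_0\},\qquad\Omega=k\times\{-u_0/\lambda\}.$$

Every pair is incident, so

$$\operatorname{disc}(\mathcal P,\Omega)=(1-q^{-1})\sqrt{sq}\,\sqrt{|\mathcal P||\Omega|}.$$

Thus the exponent $1/2$ is optimal for every $F,G$.

Now let $q\ge D$, let $F=G$ have $D$ distinct roots in $k$, and take $u_0=0$. We may then enlarge $\Omega$ to $\{(a,b):ab=0\}$. This gives

$$\operatorname{disc}(\mathcal P,\Omega)=(1-q^{-1})\sqrt{D(2q-1)}\,\sqrt{|\mathcal P||\Omega|}.$$

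Letting $q\to\infty$ completes the proof of Theorem 1. ∎

### Two consequences

Suppose $F=f\circ H$ and $G=g\circ H$, where $H$ is at most $\kappa$-to-one on $k$. As observed in [Z, Proposition 2.3], $B$ repeats each row of the matrix for $(f,g)$ at most $\kappa$ times. So in (2) one may replace $D$ by $\kappa\max(\deg f,\deg g)$. This contains Theorems 1.1–1.3 and Corollary 1.4 of [Z].

Next, let $A_1,A_2,A_3\subseteq k$ be nonempty. Let $W$ be the set of values missed by $J(x)+yF(x)+zG(x)+\lambda yz$ on $A_1\times A_2\times A_3$. Then $I(A_1\times W,A_2\times A_3)=0$, and (2) gives

$$|W|\le\frac{(3+\sqrt5)\,D\,q^3}{|A_1||A_2||A_3|}.$$

This replaces $q^{13/4}$ by $q^3$ in [Z, Corollary 1.5]. For polynomial $J$ and all $|A_i|\gg q^{2/3}$, the order $q^3$ was known from [AC1, Theorem 1.7].

### Proof of Corollary 3

Here

$$B((x,t),(a,b))=\frac1q\sum_{h\ne0}\psi(ht)\,\psi(h\Phi(x,a))\,\psi(hb).$$

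Unitary Fourier transforms in $t$ and $b$ turn $B$ into the direct sum of a zero block and the matrices $(\psi(h\Phi(x,a)))$ for $h\ne0$. Each $h\Phi$ has degree less than $p$ and contains a monomial involving both variables. It is therefore not split, by Lemma 6(a), and Theorem 2 applies. ∎

## 5. Proof of Theorem 4

Let $V$ be an affine space over $k$. We consider sequences $f=(f_\nu)_{\nu\ge1}$ of functions $f_\nu:V(\mathbb F_{q^\nu})\to\mathbb C$. Norms and inner products use counting measure.

For $a\in\mathbb Z$, let $\mathcal W_a(V)$ be the group generated by the sequences $t_M=(t_{M,\nu})_\nu$, where $M$ is a simple perverse sheaf on $V$ over $k$, pure of integer weight at most $a$. Put $\mathcal W(V)=\bigcup_a\mathcal W_a(V)$. By (W), $\mathcal W(V)$ contains the trace sequence of every mixed complex.

The next lemma is a form of Katz's orthogonality theorem [K2, §1.7].

**Lemma 11.** *Let $f\in\mathcal W(V)$ and $a\in\mathbb Z$.*

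*(i) If $f\in\mathcal W_a(V)$, then $\|f_\nu\|_2=O_f(q^{\nu a/2})$.*

*(ii) If $\|f_\nu\|_2=o(q^{\nu(a+1)/2})$, then $f\in\mathcal W_a(V)$.*

*Proof.* Let $M,N$ be simple perverse sheaves over $k$, both pure of weight $b$. By (W) and the trace formula,

$$q^{-\nu b}\langle t_{M,\nu},t_{N,\nu}\rangle=\sum_i(-1)^i\operatorname{tr}\big(\mathrm{Fr}^\nu\mid H^i_c(V,M\otimes\mathbf DN)\big). \tag{4}$$

By Verdier duality, the $i$-th group is dual to $\operatorname{Ext}^{-i}(M_{\bar k},N_{\bar k})$. It vanishes for $i>0$, because $M$ and $N$ are perverse. Its Frobenius eigenvalues have modulus at most $q^{i/2}$. So (4) is bounded in $\nu$, which proves (i).

If $|\alpha|\le1$, the Cesàro mean of the sequence $\alpha^\nu$ is $1$ for $\alpha=1$ and $0$ otherwise. Hence the Cesàro mean of (4) is the algebraic multiplicity of the Frobenius eigenvalue $1$ on $\operatorname{Hom}(M_{\bar k},N_{\bar k})$. By (W) and simplicity, this is $0$ if $M\not\cong N$ over $k$, and at least $1$ if $M\cong N$.

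For (ii), we may assume $f\neq0$. Write $f=\sum n_it_{M_i}$, with nonzero integers $n_i$ and pairwise non-isomorphic $M_i$. Let $b$ be the largest weight that occurs, and let $g$ be the sum of the terms of weight $b$. By the previous paragraph, the Cesàro mean of $q^{-\nu b}\|g_\nu\|_2^2$ is at least $1$. By (i), $\|f_\nu-g_\nu\|_2=O(q^{\nu(b-1)/2})$. Therefore

$$\limsup_{\nu\to\infty} q^{-\nu b/2}\|f_\nu\|_2\ge1.$$

The hypothesis forces $b<a+1$, so $b\le a$. ∎

We now prove Theorem 4. Its hypothesis is inherited by finite extensions of $k$, so it suffices to bound $\|B_1\|$.

**Step 1: the exponent of each moment.** Let $K$ be a mixed complex on $\mathbb A^n$. The sequence $(B_\nu t_{K,\nu})_\nu$ is the trace sequence of $R\pi_{1!}((\pi_2^*K)|_Z)$ minus that of the Tate twist $(R\pi_{1!}\pi_2^*K)(c)$. So $B=(B_\nu)_\nu$ maps $\mathcal W(\mathbb A^n)$ to $\mathcal W(\mathbb A^m)$.

If $f\in\mathcal W_a$, then Lemma 11(i) and the hypothesis give $\|B_\nu f_\nu\|_2=o(q^{\nu(a+w+1)/2})$. By Lemma 11(ii), $Bf\in\mathcal W_{a+w}$. The same argument applies to the transpose $B^{\mathsf T}$.

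Fix $x\in k^m$ and $j\ge1$. The indicator of $x$ lies in $\mathcal W_0$, so its image under $(BB^{\mathsf T})^j$ lies in $\mathcal W_{2jw}$. By Lemma 11(i),

$$u(\nu):=(B_\nu B_\nu^{\mathsf T})^j(x,x)=O(q^{\nu jw})\qquad(\nu\to\infty). \tag{5}$$

The constant in (5) may depend on everything except $\nu$.

**Step 2: the constant.** Expand $u(\nu)$ as a sum over closed walks of length $2j$ starting at $x$, and multiply out the factors $\mathbf 1_Z-q^{-\nu c}$. This gives

$$u(\nu)=\sum_{S\subseteq\{1,\dots,2j\}}(-q^{-\nu c})^{2j-|S|}\,\#V_S(\mathbb F_{q^\nu}).$$

Here $V_S\subseteq\mathbb A^{j(m+n)}$ is the variety of closed walks starting at $x$ whose steps indexed by $S$ lie in $Z$. It is defined by equations of degree at most $D$. By the trace formula and (WZ),

$$u(\nu)=\sum_\alpha n_\alpha\alpha^\nu,\qquad\sum_\alpha|n_\alpha|\le3\cdot4^j(24D+12)^{j(m+n)},$$

where the $\alpha$ are distinct nonzero complex numbers and the $n_\alpha$ are nonzero integers.

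The rational function $\sum_{\nu\ge1}u(\nu)T^\nu$ has a pole at each $1/\alpha$. By (5), the series converges for $|T|<q^{-jw}$. Hence $|\alpha|\le q^{jw}$ for every $\alpha$. Taking $\nu=1$ and summing over $x$, we obtain

$$\|B_1\|^{2j}\le\operatorname{tr}(B_1B_1^{\mathsf T})^j\le3q^m\big(4(24D+12)^{m+n}q^w\big)^j.$$

Take $2j$-th roots and let $j\to\infty$. ∎

## 6. Proof of Theorem 5

Let $Q=q^\nu$. Let $A_\nu$ be the $Q^2\times Q^2$ incidence matrix over $\mathbb F_Q$, and let $e$ be the unit vector with all entries $1/Q$. Then

$$B_\nu=A_\nu-Q\,ee^{\mathsf T},\qquad\#H_R(\mathbb F_Q)=\operatorname{tr}(A_\nu A_\nu^{\mathsf T})^3=\sum_i\sigma_i^6,$$

where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $A_\nu$. We show that each of (a), (b), (c) is equivalent to

$$\|B_\nu\|=o(Q)\qquad(\nu\to\infty). \tag{6}$$

By Theorem 4 with $m=n=2$ and $c=w=1$, condition (6) implies

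$$\|B_\nu\|\le2(24D+12)^2\,Q^{1/2}\quad\text{for all }\nu\ge1. \tag{7}$$

So (6) implies (c), and (c) clearly implies (b).

**(b) implies (6).** Let $f$ be a nonnegative vector of length $L=Q^2$. List its entries as $f_1\ge\dots\ge f_L$, and put $f_{L+1}=0$. Then $f=\sum_i(f_i-f_{i+1})\mathbf 1_{S_i}$ for sets $S_i$ of size $i$. By Cauchy–Schwarz,

$$\sum_i(f_i-f_{i+1})\sqrt i=\sum_if_i\big(\sqrt i-\sqrt{i-1}\big)\le\|f\|_2\,(1+\log L)^{1/2}.$$

Apply this decomposition to the positive and negative parts of two real test vectors. Then (b) gives $\|B_\nu\|\ll Q^{1-\varepsilon}\log Q$.

**(a) implies (6).** By the Lang–Weil estimate [LW], we have $\sum_i\sigma_i^6=(1+o(1))Q^6$. As $R$ is absolutely irreducible, the same estimate gives

$$\langle A_\nu e,e\rangle=Q^{-2}\,\#\{R=0\}(\mathbb F_Q)=(1+o(1))Q.$$

Hence $\sigma_1=(1+o(1))Q$ and $\sigma_2=o(Q)$. So $\|A_\nu-Q\,uv^{\mathsf T}\|=o(Q)$, where $u,v$ are the top unit singular vectors. Pairing with $e$ on both sides gives $\langle u,e\rangle\langle v,e\rangle\to1$. Therefore $\|uv^{\mathsf T}-ee^{\mathsf T}\|\to0$, and (6) follows.

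**(6) implies (a).** The matrix $B_\nu$ has $Q^2$ singular values. By (7), its Schatten $6$-norm is $O(Q^{1/3}Q^{1/2})=o(Q)$. The triangle inequality for this norm gives $\#H_R(\mathbb F_Q)=(1+o(1))Q^6$.

Apply the Lang–Weil estimate along extensions over which all geometric components of $H_R$ are defined. It shows that $H_R$ has dimension $6$ and exactly one component of that dimension. Since $H_R$ is defined by six equations in $\mathbb A^{12}$, every component has dimension at least $6$. So $H_R$ is geometrically irreducible. ∎
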